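\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\IC}{\mathbb C}\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}\newcommand{\IT}{\mathbb T}
\newcommand{\CW}{\mathcal W}\newcommand{\CZ}{\mathcal Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CK}{\mathcal K}\newcommand{\FM}{\mathfrak M}
\newcommand{\cstar}{\ensuremath{\mathrm C^*}}
\newcommand{\kk}{\sim_{KK}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
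\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\title[The UCT problem and compact group actions on $\CW$]{The UCT problem and compact group actions on the Razak--Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L35, 46L55; Secondary 19K35}

\begin{document}

\begin{abstract}
Fix a second countable compact group $G$ that is not finite of prime power order. We show that all separable, nuclear \cstar-algebras satisfy the UCT if and only if all crossed products of the Razak--Jacelon algebra $\CW$ by $G$ do. In particular, one prime suffices if the group is infinite: $G$ may be the group of $2$-adic integers or the Cantor group. For a non-trivial finite $p$-group, the condition on crossed products is equivalent to the UCT for $M_{p^\infty}$-stable nuclear algebras. We also classify the strongly outer, approximately representable actions of finite abelian groups on $\CW$ whose crossed products satisfy the UCT. They turn out to be exactly the ones that fix a Cartan subalgebra, which answers a question of Barlak and Szab\'o.
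\end{abstract}

\maketitle

\section*{Introduction}

The universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS} holds for a separable \cstar-algebra $A$ if there is a natural exact sequence
\[
0\to\Ext(K_*(A),K_{*+1}(B))\to KK(A,B)\to\Hom(K_*(A),K_*(B))\to0
\]
for every separable $B$. The UCT problem asks whether this is the case for all separable, nuclear $A$. An equivalent question is whether such an algebra is $KK$-equivalent to zero as soon as its $K$-groups vanish. The problem is open, and it is the reason why the UCT appears as a hypothesis in the classification of simple, nuclear \cstar-algebras; see \cite{STW}.

Several small classes of algebras are known to contain a counterexample if there is one at all. This was shown for Kirchberg algebras by Kirchberg \cite{Kir}, and for certain tracially AF algebras by Dadarlat \cite{Dad03}. Barlak and Szab\'o proved it for crossed products of $\CO_2$ \cite{BS17}, and then of the Razak--Jacelon algebra $\CW$ \cite[Theorem 2.3]{BS20}, by the groups $\IZ_p=\IZ/p\IZ$, where $p$ runs through two distinct primes. They also noted that the circle group can be used in the case of $\CO_2$. The second prime enters because a crossed product of a $KK$-contractible algebra by a finite $p$-group does not see $p$-torsion.

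Barlak and Li \cite{BL17,BL20} connected these reductions with Cartan subalgebras. They showed that the crossed product of $\CO_2$ by an outer, approximately representable action of $\IZ_p$ satisfies the UCT exactly when some Cartan subalgebra is invariant. The last question of \cite{BS20} asks for the same result for $\CW$. Since then, Li \cite{Li} has constructed \cstar-diagonals in all stably finite classifiable algebras, and Nawata \cite{Na21,Na23,Na24} has developed the classification of those finite group actions on $\CW$ that absorb the trivial action on $\CW$. The crossed products of such actions are $KK$-contractible, so they carry no information about the UCT problem.

In this paper we determine, for every second countable compact group $G$, how much of the UCT problem is seen by the crossed products $\CW\rtimes G$ (Theorem \ref{thm:main}). They see all of it unless $G$ is a finite $p$-group, and for a non-trivial finite $p$-group they see exactly the UCT for $M_{p^\infty}$-stable algebras. For a group like $\IZ_6$ this is close to \cite{BS20}. The new phenomenon is that every infinite pro-$p$ group detects the whole problem, although its finite subgroups and finite quotients all miss $p$-torsion. The reason is that the augmentation ideal of the representation ring of an infinite abelian pro-$p$ group, while nil modulo $p$, contains infinite sequences none of whose partial products vanishes modulo $p$. This resembles Dadarlat's fields of $\CO_2$ over the Hilbert cube with non-zero $K$-theory \cite{Dad09}. We have not been able to decide whether a single \emph{finite} $p$-group suffices; see Question \ref{q:finite}.

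We also answer the question on Cartan subalgebras affirmatively, for all finite abelian groups (Corollary \ref{cor:cartan}). This follows from a classification of the relevant actions by equivariant $K$-theory (Theorem \ref{thm:class}), in the spirit of Izumi's work on $\CO_2$ \cite{Iz1,Iz2}. Both results rest on one construction. It is an equivariant inductive limit of Goodearl type \cite{Goo}, in which a symmetry acting by $-1$ on $K$-theory lets us subtract $*$-homomorphisms while preserving diagonals.

\section{The model actions}

We use $KK$-theory and its equivariant version freely; see \cite{Bla}. Throughout, $G$ is a second countable compact group and actions are continuous. Representations $V$ of $G$ are unitary and finite-dimensional, and $G$ acts on $\End(V)$ by conjugation. We identify $K_*(A\rtimes G)$ with the $R(G)$-module $K^G_*(A)$. For abelian $G$ we have $R(G)=\IZ[\hat G]$, and the module structure is given by the dual action. We write $\tilde D$ for $D$ with a new unit adjoined, and $\CQ$ for the universal UHF algebra.

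\begin{defi}
A simple \cstar-algebra is \emph{monotracial} if it has a unique tracial state $\tau$ and no unbounded (densely defined, lower semicontinuous) traces. Let $\FM$ be the class of separable, simple, nuclear, $\CZ$-stable, monotracial \cstar-algebras whose trace vanishes on $K_0$.
\end{defi}

\begin{rem}\label{rem:W}
Algebras in $\FM$ are stably projectionless, and they have finite nuclear dimension \cite{CE}. By \cite[Theorem 7.5]{EGLN}, the Razak--Jacelon algebra $\CW$ \cite{Raz,Jac} is the only algebra in $\FM$ that is $KK$-equivalent to zero. In particular $A\otimes\CW\cong\CW$ for all $A\in\FM$.
\end{rem}

\begin{defi}
An action $\alpha$ of $G$ on $A\in\FM$ is \emph{strongly outer} if $\alpha_g$ extends to an outer automorphism of $\pi_\tau(A)''$ for every $g\ne1$. It is \emph{locally representable} if it is an inductive limit, along non-degenerate equivariant maps, of actions implemented by norm-continuous unitary representations in the multiplier algebras.

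If $G$ is finite abelian, $\alpha$ is \emph{approximately representable} if there are contractions $x_{g,n}\in A^\alpha$ such that
\[
x_{1,n}\to1,\qquad x_{g,n}x_{h,n}-x_{gh,n}\to0,\qquad x_{g,n}^*-x_{g^{-1},n}\to0
\]
strictly, and $x_{g,n}ax_{g,n}^*\to\alpha_g(a)$ for all $a\in A$.
\end{defi}

A locally representable action of a finite abelian group is approximately representable: multiply the implementing unitaries by an invariant approximate unit taken from the building blocks.

For Cartan subalgebras and \cstar-diagonals we refer to \cite{Ren}. Every \cstar-diagonal is a Cartan subalgebra, and tensor products of \cstar-diagonals are \cstar-diagonals.

\begin{lemma}\label{lem:Z}
There are $Z\in\FM$ with $Z\kk\IC$, a \cstar-diagonal $C_Z\subset Z$, and $\sigma\in\Aut(Z)$ with $[\sigma]=-1$ in $KK(Z,Z)$, such that $\sigma(C_Z)=C_Z$ and $\sigma$ commutes with the conditional expectation onto $C_Z$.
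\end{lemma}
\begin{proof}
By \cite[Theorem 1.3]{Li} there is a simple, monotracial inductive limit $Z_1$ of subhomogeneous algebras with $K_0(Z_1)=0$, $K_1(Z_1)=\IZ$ and a \cstar-diagonal $C_1$. Since $\CZ$ has a \cstar-diagonal \cite[Corollary 1.9]{Li}, we may assume that $Z_1$ is $\CZ$-stable. Let $Z=Z_1\otimes Z_1$ and $C_Z=C_1\otimes C_1$, and let $\sigma$ be the flip. By the K\"unneth formula, $K_1(Z)=0$ and $K_0(Z)\cong\IZ$ is generated by the external square of an odd class. Hence $\sigma$ acts on $K_0(Z)$ by $-1$. The UCT gives $Z\kk\IC$ and $[\sigma]=-1$. The trace is $\sigma$-invariant, so it vanishes on $K_0(Z)$.
\end{proof}

\begin{construction}\label{con}
For $n\ge1$, suppose that we are given
\begin{itemize}
\item a separable, nuclear $G$-algebra $D_n$ with a separating family of finite-dimensional covariant representations;
\item a representation $V_n\neq0$ of $G$ and two equivariant $*$-homomorphisms $\varphi_n^\pm:D_n\to D_{n+1}\otimes\End(V_n)$.
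\end{itemize}
Put $\kappa_n=[\varphi_n^+]-[\varphi_n^-]\in KK^G(D_n,D_{n+1})$, and let $\tilde\varphi_n^\pm:\tilde D_n\to\tilde D_{n+1}\otimes\End(V_n)$ be the unital extensions. Fix a sequence $(Y_n)$ in which every non-zero representation of $G$ occurs infinitely often, up to equivalence.

We inductively define representations $U_n$, starting with $U_1=\IC$, and maps $\Phi_n:B_n\to B_{n+1}$ between the $G$-algebras
\[
B_n=\tilde D_n\otimes\End(U_n)\otimes Z,
\]
where $G$ acts trivially on $Z$. Write $\Phi_{m,n}:B_m\to B_n$ for the composed maps. Once $B_n$ is defined, fix a dense sequence $(x_{n,k})_k$ in it. Choose a unital covariant representation $\pi_n:\tilde D_n\to\End(W_n)$ with $\dim W_n\ge\dim V_n$ and
\begin{equation}\label{eq:norming}
\|(\pi_n\otimes\id)(y)\|\ge\tfrac12\|y\|\quad\text{for all } y=\Phi_{m,n}(x_{m,k})\text{ with } m,k\le n.
\end{equation}
We take $\pi_n$ to be a finite direct sum of members of the given family, extended unitally, and of the character $\tilde D_n\to\IC$. Define $\psi_n:\tilde D_n\to\tilde D_{n+1}\otimes\End(W_n\otimes Y_n)$ by $\psi_n(d)=1\otimes\pi_n(d)\otimes1$, and set
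\begin{align*}
U_{n+1}&=\big(V_n\oplus V_n\oplus(W_n\otimes Y_n)\oplus(W_n\otimes Y_n)\big)\otimes U_n,\\
\Phi_n&=\diag\big(\tilde\varphi_n^+\otimes\id\otimes\id_Z,\ \tilde\varphi_n^-\otimes\id\otimes\sigma,\ \psi_n\otimes\id\otimes\id_Z,\ \psi_n\otimes\id\otimes\sigma\big).
\end{align*}
The maps $\Phi_n$ are equivariant and non-degenerate. We denote the inductive limit by $B$ and the action on it by $\gamma$.
\end{construction}

\begin{prop}\label{prop:con}
In Construction \ref{con}, the following hold.
\begin{enumerate}
\item There are $KK^G$-equivalences between $B_n$ and $D_n\oplus\IC$ under which $[\Phi_n]=\kappa_n\oplus0$. Thus $K^H_*(B)\cong\varinjlim(K^H_*(D_n),\kappa_n)$ for all closed subgroups $H\subset G$. If all $D_n$ and $D_n\rtimes G$ satisfy the UCT, so do $B$ and $B\rtimes_\gamma G$.
\item $B$ belongs to $\FM$, and $\gamma$ is strongly outer.
\item If $G$ acts trivially on all $D_n$, then $\gamma$ is locally representable.
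\end{enumerate}
\end{prop}
\begin{proof}
Part (iii) is clear. For (i), use Morita equivalence, $Z\kk\IC$, and the equivalence between $D_n\oplus\IC$ and $\tilde D_n$ given by the ideal and the unit. Since $[\sigma]=-1$, the last two entries of $\Phi_n$ cancel, and the first two give
\[
([\varphi_n^+]\oplus[V_n])-([\varphi_n^-]\oplus[V_n])=\kappa_n\oplus0.
\]
The remaining claims of (i) follow because $K$-theory is continuous and the UCT passes to inductive limits of nuclear algebras.

We turn to (ii). The algebra $B$ is separable and nuclear, and it is $\CZ$-stable as a limit of $\CZ$-stable algebras \cite{TW}.

\emph{Traces.} The map $Z=1\otimes Z\subset B_1\to B$ is non-degenerate and all traces on $Z$ are bounded. Hence all traces on $B$ are bounded. The tracial states of $B_n$ are of the form $t\otimes\tr\otimes\tau_Z$ with $t\in T(\tilde D_n)$. The map $T(\tilde D_{n+1})\to T(\tilde D_n)$ induced by $\Phi_n$ is
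\[
t\mapsto\tfrac{s_n}2(t\otimes\tr)\circ(\tilde\varphi_n^++\tilde\varphi_n^-)+(1-s_n)\tr\circ\,\pi_n,
\]
where $s_n=\dim V_n/(\dim V_n+\dim W_n\dim Y_n)\le\frac12$. This map shrinks norm distances by a factor of at least two. The sets $T(\tilde D_n)$ are non-empty and weak$^*$-compact, so their inverse limit is a single point. Thus $B$ has a unique tracial state $\tau$. Its restriction to $B_n$ is invariant under $\id\otimes\sigma$, which acts by $-1$ on $K_0(B_n)$. Therefore $\tau$ vanishes on $K_0(B)$.

\emph{Simplicity.} A non-zero closed ideal $I\subset B$ contains an element of norm one that is the image of some $x\in B_m$. Choose $k$ with $\|x-x_{m,k}\|<\frac14$. For $n\ge m,k$, condition \eqref{eq:norming} gives
\[
\|(\pi_n\otimes\id)(\Phi_{m,n}(x))\|\ge\tfrac38-\tfrac14>0.
\]
So the third diagonal entry of $\Phi_{m,n+1}(x)$ is a non-zero element of the simple, full subalgebra $1\otimes\End(U_{n+1})\otimes Z\subset B_{n+1}$. Hence $I$ contains the image of $B_{n+1}$ for all large $n$, and $I=B$.

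\emph{Strong outerness.} Given $g\ne1$, choose a representation $Y$ and $y\in\End(Y)$ with $gyg^{-1}\ne y$. For the infinitely many $n$ with $Y_n=Y$, put
\[
z_n=\diag(0,0,1\otimes y,1\otimes y)\otimes1_{U_n}\in\End(U_{n+1}),
\]
viewed as a multiplier of $B$. These elements are uniformly bounded, and $z_n$ commutes with the image of $B_n$. Hence $\|uz_nu^*-z_n\|_{2,\tau}\to0$ for every unitary $u\in\pi_\tau(B)''$. On the other hand,
\[
\|\gamma_g(z_n)-z_n\|_{2,\tau}^2=(1-s_n)\|gyg^{-1}-y\|_{2,\tr}^2
\]
is bounded away from zero. So $\gamma_g$ is outer on $\pi_\tau(B)''$.
\end{proof}

The first application does not involve a group. It takes the place of Dadarlat's reduction theorem in \cite{BS20}, and its use of quasidiagonality comes from \cite{Dad03}.

\begin{prop}\label{prop:mono}
Every separable, nuclear \cstar-algebra $A$ is $KK$-equivalent to an algebra in $\FM$.
\end{prop}
\begin{proof}
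The cone $C_0((0,1],SA)$ is quasidiagonal \cite{Voi}. So it admits completely positive contractions $\theta_k$ into matrix algebras $M_{d_k}$ that are asymptotically multiplicative and asymptotically isometric. For $f\in S^2A=C_0((0,1),SA)$, define $\Theta_k(f)\in C_0((0,1],M_{d_k})$ by $\Theta_k(f)(t)=\theta_k(f(t\,\cdot))$. The set of all $f(t\,\cdot)$ with $0\le t\le1$ is compact. Hence $\Theta=(\Theta_k)_k$ is an injective $*$-homomorphism modulo the contractible ideal $J=\bigoplus_kC_0((0,1],M_{d_k})$. The algebra
\[
D=\Theta(S^2A)+J\subset\textstyle\prod_kC_0((0,1],M_{d_k})
\]
is residually finite-dimensional, and it is an extension of $S^2A$ by $J$. So $D$ is separable and nuclear, and $D\kk A$.

Apply Construction \ref{con} to the trivial group, with $D_n=D$, $V_n=\IC$, $\varphi_n^+=\id$ and $\varphi_n^-=0$. For separable $C$, the inverse system $KK_*(B_n,C)=KK_*(D,C)\oplus K_*(C)$ has connecting maps $\id\oplus0$. By the Milnor sequence \cite[21.5.2]{Bla}, the map $D\otimes Z\to B$ induces an isomorphism on $KK(-,C)$ for every $C$. It is therefore a $KK$-equivalence.
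\end{proof}

\begin{prop}[cf.\ {\cite[Section 1]{BS20}}]\label{prop:model}
Let $\ell$ be a prime, and suppose that $G$ is not a finite $\ell$-group. Then there is a strongly outer action $\gamma:G\curvearrowright\CW$ such that $\CW\rtimes_\gamma G$ satisfies the UCT, $K_1^G(\CW)=0$, and $M=K_0^G(\CW)$ is torsion-free with $M\ne\ell M$. Unless $G$ is a non-abelian pro-$\ell$ group, $\gamma$ can be chosen locally representable.
\end{prop}
\begin{proof}
We use Construction \ref{con} with finite-dimensional algebras $D_n$, and with maps $\varphi_n^\pm$ that agree on non-equivariant $K$-theory. Then $B$ and $B\rtimes G$ satisfy the UCT and $K_*(B)=0$, so $B\cong\CW$ by Remark \ref{rem:W}. Moreover $K_1^G(B)=0$, and $M$ is torsion-free as a limit of free abelian groups. It remains to arrange that $M\ne\ell M$.

\emph{Case 1: $G$ is not a pro-$\ell$ group.} There is a representation $V$, of dimension $d$ say, whose image $\bar G$ is not a finite $\ell$-group. The compact Lie group $\bar G$ then contains an element $g$ of prime order $q\ne\ell$. Let $\xi_q=e^{2\pi i/q}$, and let $\mathfrak l$ be a prime ideal of $\IZ[\xi_q]$ containing $\ell$. If $\xi\neq1$ is a $q$-th root of unity, then $1-\xi$ divides $q$, so $\xi\not\equiv1$ modulo $\mathfrak l$. Hence the characteristic polynomial of $g$ is not congruent to $(t-1)^d$ modulo $\mathfrak l$. So for some $i$, the character of
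\[
r=[\Lambda^iV]-\tbinom di\in R(\bar G)
\]
takes a value outside $\mathfrak l$ at $g$. It follows that no power of $r$ lies in $\ell R(\bar G)$. As $R(\bar G)$ is a direct summand of the abelian group $R(G)$, no power of $r$ lies in $\ell R(G)$.

Write $r=[V^+]-[V^-]$, and note that $\dim V^+=\dim V^-$. Take $D_n=\IC$ and $V_n=V^+\oplus V^-$, and let $\varphi_n^\pm(1)$ be the projection onto $V^\pm$. Then $M=R(G)[r^{-1}]$ and $1\notin\ell M$.

\emph{Case 2: $G$ is an infinite pro-$\ell$ group.} By Zelmanov's theorem \cite{Zel}, every infinite compact group has an infinite abelian subgroup. Let $H\subset G$ be an infinite closed abelian subgroup, with $H=G$ if $G$ is abelian. Since $\hat H$ is infinite, we can choose $\chi_1,\chi_2,\ldots\in\hat H$ one at a time so that the products $\prod_{j\in F}\chi_j$ over finite sets $F$ are pairwise distinct. The trivial character then has coefficient $1$ in the Riesz product $\prod_{j\le n}(1-\chi_j)$. In particular,
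\begin{equation}\label{eq:riesz}
(1-\chi_1)\cdots(1-\chi_n)\notin\ell R(H)\quad\text{for all }n.
\end{equation}

Choose open normal subgroups $G=G_1\supset G_2\supset\cdots$ such that $\chi_n$ is trivial on $H\cap G_{n+1}$, and put $H_n=HG_n$. Then $\chi_n$ extends to a character of $H_{n+1}$ that is trivial on $G_{n+1}$. Let $D_n=C(G/H_n)$, so that $D_n\subset D_{n+1}$ and $K_0^G(D_n)=R(H_n)$. Let $V_n=\IC\oplus\operatorname{Ind}_{H_{n+1}}^G\chi_n$. Choose lines in $V_n$ on which $H_{n+1}$ acts by $1$ and by $\chi_n$, respectively. The projections onto these lines extend to $G$-invariant rank one projections $e_n^+,e_n^-\in D_{n+1}\otimes\End(V_n)$. Put $\varphi_n^\pm(f)=(f\otimes1)e_n^\pm$.

These two maps agree on non-equivariant $K$-theory, and $\kappa_n$ induces
\[
R(H_n)\to R(H_{n+1}),\qquad x\mapsto(1-\chi_n)\cdot x|_{H_{n+1}}.
\]
If the class of $1\in R(H_1)$ were in $\ell M$, its image in some $R(H_{n+1})$ would be divisible by $\ell$. Restricting to $H$ would contradict \eqref{eq:riesz}.

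In Case 1, and in Case 2 for abelian $G$, we have $D_n=\IC$. So $\gamma$ is then locally representable.
\end{proof}

\section{Invariant Cartan subalgebras}

In this section $G$ is finite abelian, $\Gamma=\hat G$ and $R=\IZ[\Gamma]$. Modules are countable and $\IZ_2$-graded, and maps between them preserve the grading. The next definition is a variant of Izumi's complete cohomological triviality \cite{Iz2}.

\begin{defi}\label{def:adm}
An $R$-module $M$ is \emph{admissible} if $\sum_{\chi\in\Gamma}\chi$ acts on it as zero and, for every finitely generated submodule $L\subset M$, there is an additive map $t:L\to M$ with
\[
\sum_{\chi\in\Gamma}\chi\,t(\chi^{-1}x)=x\quad\text{for all }x\in L.
\]
\end{defi}

For $G=\IZ_p$, the admissible modules are just the modules over $\IZ[1/p,e^{2\pi i/p}]$. Indeed, the second condition forces the Tate cohomology of $M$ to vanish. Together with the first, this makes $1-\chi$ bijective for $\chi\ne1$, and hence also $p$. Conversely, one can take $t=1/p$.

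An admissible module is an increasing union of finitely generated submodules $L_n$ for which there are maps $t_n:L_n\to L_{n+1}$ as above. Let $R$ act on $R\otimes L_n$ through the first factor. Then the inclusion $L_n\subset L_{n+1}$ is the composition of the $R$-linear maps
\begin{equation}\label{eq:factor}
\begin{aligned}
a_n&:L_n\to R\otimes L_{n+1},& a_n(x)&=\textstyle\sum_\chi\chi\otimes t_n(\chi^{-1}x),\\
b_{n+1}&:R\otimes L_{n+1}\to L_{n+1},& b_{n+1}(\chi\otimes x)&=\chi x.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:adm}
Let $\alpha:G\curvearrowright\CW$ be strongly outer and approximately representable. Then $B=\CW\rtimes_\alpha G$ belongs to $\FM$, the dual action $\beta$ has the Rokhlin property, and $M=K_*(B)$ is admissible.
\end{lemma}
\begin{proof}
The algebra $B$ is simple by \cite{Kis}, and it is monotracial because $\alpha$ is strongly outer; see \cite[Section 1]{Na23}. It is $\CZ$-stable because every action of a countable amenable group on an algebra in $\FM$ absorbs the trivial action on $\CZ$ \cite{Sza}. The Rokhlin property of $\beta$ is \cite[Proposition 4.4]{Na16}.

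Let $d=|G|$. By Takai duality, $B\rtimes_\beta\Gamma\cong\CW\otimes M_d$ has trivial $K$-theory. The inclusion $B\subset B\rtimes_\beta\Gamma$ shows that the trace of $B$ vanishes on $K_0(B)$. The composition $B\to B\rtimes_\beta\Gamma\to B\otimes M_d$ with the regular representation induces $\sum_\chi\chi$ on $M$, so this map is zero.

Multiplication by a Rokhlin projection gives a $*$-homomorphism $\psi:B\to B_\infty=\ell^\infty(B)/c_0(B)$. The maps $\beta_\chi\psi\beta_\chi^{-1}$ have orthogonal ranges and add up to the inclusion of $B$. Compose $K_*(\psi)$ with the natural map $K_*(B_\infty)\to\prod M/\bigoplus M$. This gives an additive map $\bar t$ on $M$ such that $\sum_\chi\chi\bar t\chi^{-1}$ is the diagonal embedding. A finitely generated submodule $L\subset M$ is a finitely presented abelian group, so $\bar t|_L$ lifts to a sequence of additive maps $L\to M$. All but finitely many of them satisfy the identity in Definition \ref{def:adm}.
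\end{proof}

\begin{prop}\label{prop:exist}
For every admissible module $M$ there is a strongly outer, locally representable action $\gamma:G\curvearrowright\CW$ that fixes a \cstar-diagonal pointwise, such that $\CW\rtimes_\gamma G$ satisfies the UCT and $K_*^G(\CW)\cong M$.
\end{prop}
\begin{proof}
Choose $L_n$ and $t_n$ as above. A finitely generated abelian group is the cokernel of an injective integer matrix. The mapping cone of a map between finite wedges of $3$-spheres that induces this matrix on $\tilde K^1$ has the given group as $\tilde K^0$, and it has $\tilde K^1=0$. A homomorphism between two such groups lifts to the presentations, so it is induced by a pointed map between the mapping cones. We use suspensions of these spaces for the odd parts, and we wedge on an interval. In this way we obtain connected finite pointed complexes $X_n$ with $\tilde K^*(X_n)=L_n$, and pointed maps
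\[
\lambda_{n,\chi}:X_{n+1}\to X_n\quad(\chi\in\Gamma)\qquad\text{inducing}\qquad t_n\circ\chi^{-1}:L_n\to L_{n+1}.
\]
There are also pointed surjections $\mu_n:X_{n+1}\to X_n$: collapse $X_{n+1}$ onto its interval and apply a space-filling curve.

Apply Construction \ref{con} to $D_n=C_0(X_n\setminus\{*\})$, with the trivial action and the family of point evaluations. Take $V_n=\bigoplus_\chi\IC_\chi\oplus\IC$ and
\[
\varphi_n^+(f)=\diag\big((f\circ\lambda_{n,\chi})_\chi,\ f\circ\mu_n\big),\qquad \varphi_n^-(f)=\diag(0,\ f\circ\mu_n).
\]
On $K_*^G(D_n)=R\otimes L_n$, the class $\kappa_n$ induces $a_nb_n$. So $K_*^G(B)\cong M$ by \eqref{eq:factor}. On $K_*(D_n)=L_n$ it induces $t_n\circ\sum_\chi\chi^{-1}=0$. Thus $B\cong\CW$ by Proposition \ref{prop:con} and Remark \ref{rem:W}, and it remains to find the diagonal.

Fix orthonormal bases of common eigenvectors of $G$ in $V_n$, $W_n$ and $Y_n$, the one in $W_n$ being adapted to the decomposition of $\pi_n$. They determine such bases in all $U_n$. Let $\Delta_n\subset\End(U_n)$ be the algebra of diagonal matrices. Then $C_n=C(X_n)\otimes\Delta_n\otimes C_Z$ is a \cstar-diagonal of $B_n=C(X_n,\End(U_n)\otimes Z)$, and $G$ fixes it pointwise. Each $\Phi_n$ is block diagonal with entries of the form
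\[
f\mapsto(\id\otimes\sigma^\varepsilon)\circ f\circ\lambda,
\]
where $\varepsilon\in\{0,1\}$ and $\lambda:X_{n+1}\to X_n$ is continuous. One of the maps $\lambda$ is onto, so $\Phi_n$ is injective. It maps $C_n$ into $C_{n+1}$ and intertwines the conditional expectations. A function $f\in B_n$ normalizes $C_n$ if and only if all its values normalize $\Delta_n\otimes C_Z$. Hence $\Phi_n$ also maps normalizers to normalizers. These are the hypotheses of \cite[Theorem 1.10]{Li}, which says that $\varinjlim C_n$ is a \cstar-diagonal of $B$.
\end{proof}

For uniqueness we need the following special case of the classification theory of Gong and Lin. Let $CU(\tilde B)$ be the closed commutator subgroup of $U(\tilde B)$, and let $\overline K_1(B)$ be the kernel of the natural map $U(\tilde B)/CU(\tilde B)\to\IT$.

\begin{theorem}[see {\cite[Theorem 13.1, Sections 5 and 15]{GL}} and \cite{EGLN2}]\label{thm:GL}
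Let $B,B'\in\FM$ satisfy the UCT.
\begin{enumerate}
\item $B$ has stable rank one, and $a,b\in B_+$ are Cuntz equivalent if and only if $d_\tau(a)=d_\tau(b)$. The determinant gives a natural exact sequence $0\to\IR\to\overline K_1(B)\to K_1(B)\to0$.
\item Every isomorphism $K_*(B)\to K_*(B')$ is induced by an isomorphism $B\to B'$.
\item The group of automorphisms of $B$ modulo approximate unitary equivalence is naturally isomorphic to the group of pairs $(\kappa,\nu)$, where $\kappa\in KL(B,B)$ is invertible and $\nu$ is an automorphism of $\overline K_1(B)$ that fixes $\IR$ pointwise and induces $K_1(\kappa)$ on $K_1(B)$.
\end{enumerate}
\end{theorem}

The cohomological step in the next proof follows Izumi \cite{Iz2}; see also \cite{GPS} for recent results on Rokhlin actions. The passage from the dual actions to conjugacy is modelled on \cite{Na23}.

\begin{theorem}\label{thm:class}
Let $G$ be a finite abelian group. Consider the strongly outer, approximately representable actions $\alpha:G\curvearrowright\CW$ for which $\CW\rtimes_\alpha G$ satisfies the UCT. The assignment $\alpha\mapsto K_*(\CW\rtimes_\alpha G)$ is a bijection from their conjugacy classes onto the isomorphism classes of admissible $R$-modules.
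\end{theorem}
\begin{proof}
By Lemma \ref{lem:adm} and Proposition \ref{prop:exist}, only injectivity is left. Let $\alpha$ and $\alpha'$ be two such actions with the same module $M$. By Theorem \ref{thm:GL}(ii), we may view their duals as Rokhlin actions $\beta,\beta'$ of $\Gamma$ on one algebra $B$, with $K_*(\beta_\chi)=K_*(\beta'_\chi)$ for all $\chi$.

\emph{The dual actions are conjugate.} Let $\mathcal N$ be the group of approximate unitary equivalence classes of automorphisms of $B$ that act trivially on $K_*(B)$. The group $\Gamma$ acts on $\mathcal N$ by conjugation with $\beta$. By Theorem \ref{thm:GL}(iii), there is an equivariant isomorphism
\[
\mathcal N\cong(1+E)\times\Hom(K_1(B),\IR),\qquad E=\ker\big(KL(B,B)\to\End(M)\big).
\]
Let $M[1]$ be $M$ with the opposite grading, and write $M=\bigcup L_n$ as in \eqref{eq:factor}. By the UCT, $E$ is an ideal of square zero, and naturally
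\[
E\cong\Ext(M,M[1])/\operatorname{Pext}(M,M[1])\cong\varprojlim E_n,\qquad E_n=\Ext(L_n,M[1]).
\]
The restriction maps $E_{n+1}\to E_n$ are onto. If $s$ denotes their product, we get an exact sequence of $\Gamma$-modules
\[
0\to E\to\textstyle\prod_nE_n\xrightarrow{\ 1-s\ }\prod_nE_n\to0.
\]
By \eqref{eq:factor}, each restriction map factors through the induced module $\Ext(R\otimes L_{n+1},M[1])$. So $s$ is zero on Tate cohomology, and the long exact sequence gives $H^1(\Gamma,E)=0$. The other factor of $\mathcal N$ is a real vector space. Therefore $H^1(\Gamma,\mathcal N)=0$.

The map $\chi\mapsto[\beta'_\chi][\beta_\chi]^{-1}$ is a $1$-cocycle in $\mathcal N$. Hence there is $\theta\in\Aut(B)$ such that $\beta'_\chi$ is approximately unitarily equivalent to $\theta\beta_\chi\theta^{-1}$ for all $\chi$. Two Rokhlin actions of a finite group on a separable \cstar-algebra of stable rank one are conjugate if they are pointwise approximately unitarily equivalent \cite[Theorem 3.5]{Na16}. So $\beta$ and $\beta'$ are conjugate.

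\emph{The original actions are conjugate.} Let $\rho$ be the regular representation of $G$, and let $d=|G|$. Takai duality gives an equivariant isomorphism
\[
\Theta:(\CW\otimes M_d,\alpha\otimes\Ad\rho)\to(\CW\otimes M_d,\alpha'\otimes\Ad\rho).
\]
The fixed point algebra $F$ of the right-hand side is a non-degenerate subalgebra isomorphic to $B$. Let $e=1\otimes e_0$, where $e_0$ is the projection onto the constant functions in $\ell^2(G)$. Then $e$ and $\Theta(e)$ are projections in the multiplier algebra of $F$, and both have trace $1/d$. By Theorem \ref{thm:GL}(i), strictly positive elements of the two corresponding corners of $F$ are Cuntz equivalent. Since $F$ has stable rank one, the Hilbert modules $eF$ and $\Theta(e)F$ are isomorphic \cite[Theorem 3]{CEI}.

So there is a multiplier $v$ of $F$ with $v^*v=\Theta(e)$ and $vv^*=e$. It is an invariant multiplier of $\CW\otimes M_d$. Hence $\Ad(v)\circ\Theta$ restricts to an automorphism of $e(\CW\otimes M_d)e=\CW$ that carries $\alpha$ to $\alpha'$.
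\end{proof}

\begin{cor}\label{cor:cartan}
Let $\alpha$ be a strongly outer, approximately representable action of a finite abelian group $G$ on $\CW$. The following are equivalent:
\begin{enumerate}
\item $\CW\rtimes_\alpha G$ satisfies the UCT;
\item $\alpha$ fixes a \cstar-diagonal of $\CW$ pointwise;
\item $\alpha$ leaves a Cartan subalgebra of $\CW$ globally invariant.
\end{enumerate}
\end{cor}
\begin{proof}
If (i) holds, Theorem \ref{thm:class} shows that $\alpha$ is conjugate to an action from Proposition \ref{prop:exist}, and (ii) follows. Clearly (ii) implies (iii). Finally, the crossed product of a separable, nuclear \cstar-algebra by a finite group action with an invariant Cartan subalgebra satisfies the UCT \cite[Proposition 3.4]{BL17}.
\end{proof}

\section{Main theorem}

Let $N$ be separable and nuclear. We say that a prime $\ell$ is \emph{invertible on $N$} if $\ell\cdot[\id_N]$ is invertible in $KK(N,N)$. This is equivalent to $N\otimes\CO_{\ell+1}\kk0$, since $\CO_{\ell+1}$ is $KK$-equivalent to the suspended mapping cone of $\IC\to M_\ell$. By the Milnor sequence, $N\kk N\otimes M_{\ell^\infty}$ if $\ell$ is invertible on $N$, and $N\kk N\otimes\CQ$ if all primes are.

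The following is a $KK$-theoretic form of a known divisibility phenomenon; compare \cite[Section 4]{Iz1}.

\begin{lemma}\label{lem:pgroup}
Let a finite $p$-group $G$ act on a separable, nuclear \cstar-algebra $A$. If $p$ is invertible on $A$, then it is invertible on $A\rtimes G$.
\end{lemma}
\begin{proof}
If $H\subset G$ is normal of index $p$, then $A\rtimes G$ is stably isomorphic to a crossed product of $(A\rtimes H)\otimes\CK$ by $\IZ_p$ \cite{PR}. By induction we may therefore assume that $G=\IZ_p$.

Let $G$ act on $C=A\otimes\CO_{p+1}$ through the first factor. Since $C\kk0$, the Pimsner--Voiculescu sequence gives $C\rtimes\IZ\kk0$. This algebra is the mapping torus of the dual automorphism of $C\rtimes G$ \cite[10.3.2]{Bla}. So if $x$ is the class of that automorphism, $1-x$ is invertible in the ring $KK(C\rtimes G,C\rtimes G)$. In this ring $x^p=1$ and $p=0$, because $C\rtimes G=(A\rtimes G)\otimes\CO_{p+1}$. Hence $(1-x)^p=0$, and the ring is zero.
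\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial second countable compact group. Put $M_G=M_{p^\infty}$ if $G$ is a finite $p$-group, and $M_G=\IC$ otherwise. The following are equivalent:
\begin{enumerate}
\item $A\otimes M_G$ satisfies the UCT for every separable, nuclear \cstar-algebra $A$;
\item $\CW\rtimes_\alpha G$ satisfies the UCT for every action $\alpha:G\curvearrowright\CW$;
\item $\CW\rtimes_\alpha G\kk0$ for every strongly outer action $\alpha:G\curvearrowright\CW$ with $K_*(\CW\rtimes_\alpha G)=0$.
\end{enumerate}
Unless $G$ is an infinite non-abelian pro-$p$ group for some $p$, it is enough to require \textup{(iii)} for locally representable actions. If $G$ is finite abelian, the conditions are also equivalent to each of the following:
\begin{enumerate}[resume]
\item every strongly outer, approximately representable action $G\curvearrowright\CW$ leaves a Cartan subalgebra invariant;
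\item up to conjugacy, there is only one strongly outer, approximately representable action $\alpha:G\curvearrowright\CW$ with $K_*(\CW\rtimes_\alpha G)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): The algebra $\CW\rtimes_\alpha G$ is separable and nuclear. It is $KK$-equivalent to its tensor product with $M_G$, by Lemma \ref{lem:pgroup} in the case of a finite $p$-group.

The implication (ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i): Let $A$ be separable and nuclear. Choose a separable, commutative $C$ with $K_*(C)\cong K_*(A)$. By the UCT for $C$, this isomorphism is induced by a class in $KK(C,A)\cong\Ext(SC,A)$. The corresponding extension
\[
0\to A\otimes\CK\to N_0\to SC\to0
\]
has bijective boundary maps. So $N_0$ is nuclear with $K_*(N_0)=0$, and it suffices to prove that $N_0\otimes M_G\kk0$. By Proposition \ref{prop:mono}, there is $N\in\FM$ with $N\kk N_0\otimes M_G$. Note that $K_*(N)=0$.

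Let $\ell$ be a prime such that $G$ is not a finite $\ell$-group. Take $\gamma$ and $M$ from Proposition \ref{prop:model}, and put $E=\CW\rtimes_\gamma G$. Then $\alpha=\id_N\otimes\gamma$ is a strongly outer action on $N\otimes\CW\cong\CW$, and it is locally representable whenever $\gamma$ is. Its crossed product is $N\otimes E$, which has trivial $K$-theory by the K\"unneth formula for $E$. Thus (iii) gives $N\otimes E\kk0$.

Since $M$ is torsion-free and $K_1(E)=0$, we have
\[
K_*(E\otimes\CO_{\ell+1})=(M/\ell M,0),\qquad K_*(E\otimes\CQ)=(M\otimes\mathbb Q,0).
\]
These are non-zero vector spaces over $\IZ_\ell$ and $\mathbb Q$, respectively. By the UCT, $\CO_{\ell+1}$ is a direct summand of $E\otimes\CO_{\ell+1}$ in $KK$-theory, and $\CQ$ is a direct summand of $E\otimes\CQ$. It follows that
\[
N\otimes\CO_{\ell+1}\kk0\quad\text{and}\quad N\otimes\CQ\kk0.
\]
This argument applies to all primes $\ell$, except for $\ell=p$ when $G$ is a finite $p$-group. In that case $p$ is invertible on $N$ by the choice of $M_G$. So every prime is invertible on $N$, and $N\kk N\otimes\CQ\kk0$. This also proves the assertion about locally representable actions.

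Now let $G$ be finite abelian. Condition (ii) implies (iv) by Corollary \ref{cor:cartan}, and it implies (v) by Theorem \ref{thm:class}. Conversely, each of (iv) and (v) implies (iii) for locally representable actions. For (iv) this is Corollary \ref{cor:cartan} again. For (v), the unique action must be the one that Proposition \ref{prop:exist} gives for $M=0$, and its crossed product satisfies the UCT.
\end{proof}

\begin{cor}\label{cor:oneprime}
Fix a prime $p$, and let $G$ be the group of $p$-adic integers or the group $\prod_{n\ge1}\IZ_p$. All separable, nuclear \cstar-algebras satisfy the UCT if and only if $\CW\rtimes_\alpha G$ does for every strongly outer, locally representable action $\alpha:G\curvearrowright\CW$.\qed
\end{cor}

\begin{rem}
An algebra $A$ satisfies the UCT once $A\otimes M_{p^\infty}$ does for two different primes $p$; see the proof of \cite[Theorem 2.3]{BS20}. So Theorem \ref{thm:main} contains that theorem, and it reduces the actions to be tested to those whose crossed product has trivial $K$-theory.
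\end{rem}

\begin{rem}
Barlak and Szab\'o also asked whether all finite group actions on $\CW$ are approximately representable. Nawata \cite{Na23} found an obstruction, the characteristic invariant, which vanishes for strongly outer actions. Construction \ref{con} gives strongly outer counterexamples for every finite abelian group $G$ of composite order.

Let $H\subset G$ be a subgroup of prime order $q$, and let $\chi\in\hat G$ be non-trivial on $H$. Take $D_n=C(G/H)$, $V_n=\IC\oplus\IC_\chi$, $\varphi_n^+(f)=\diag(f,0)$ and $\varphi_n^-(f)=\diag(0,f)$. This yields a strongly outer action $\gamma$ on $\CW$ with
\[
K_0(\CW\rtimes_\gamma H)\cong\textstyle\bigoplus_{G/H}\IZ[1/q,e^{2\pi i/q}],
\]
and $G$ permutes the summands transitively. For an approximately representable action, the automorphism of $\CW\rtimes H$ induced by $g\in G$ is the pointwise limit of the maps $\Ad(x_{g,n})$, so it is trivial on $K$-theory. Hence $\gamma$ is not approximately representable.
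\end{rem}

Theorem \ref{thm:main} identifies the exact strength of the test by a finite $p$-group, but it does not decide whether this test is weaker than the UCT problem. The gap consists of $p$-torsion objects only. Indeed, if $K_*(N)=0$ and both $N\otimes M_{p^\infty}$ and $N\otimes\CO_{p+1}$ satisfy the UCT, then $N\kk N\otimes M_{p^\infty}\kk0$. So $\IZ_p$ alone detects the UCT problem if and only if the following has a positive answer.

\begin{question}\label{q:finite}
Suppose that all separable, nuclear, $M_{p^\infty}$-stable \cstar-algebras satisfy the UCT. Does the UCT then hold for every separable, nuclear $A$ with $p\cdot[\id_A]=0$ in $KK(A,A)$?
\end{question}

\end{document}
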